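\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\G{\Gamma}
\def\L{\Lambda}
\def\out{{\rm Out}}
\def\outn{{\rm Out}(F_n)}
\def\GL{{\rm GL}}
\def\ion{{\overline{\rm IA}}_n}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}
\def\<{\langle}
\def\>{\rangle}

\title{Higher-rank lattices, free groups and Stallings folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of Bridson and Wade's theorem that $\Z$--averse groups, among them the irreducible lattices of higher rank, have only finite images in $\outn$. The subgroup classification of Handel and Mosher is replaced by a direct argument using Stallings folds, a stationary measure and traces on homology.
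\end{abstract}

\maketitle

\section{Introduction}

Irreducible lattices in semisimple Lie groups of higher rank have few actions on low-dimensional objects. Farb, Kaimanovich and Masur \cite{FM,KM} showed that their images in mapping class groups are finite, and Bridson and Wade \cite{BW} established the same for the outer automorphism group of a free group $F_n$ of finite rank. They needed only one algebraic property of lattices. A group is called \emph{$\Z$--averse} if $\Z$ is not a quotient of any normal subgroup of any of its finite-index subgroups. Our purpose is to give a simpler proof of their theorem.

\begin{thmA}[Bridson--Wade]\label{thm}
Let $\G$ be a $\Z$--averse group, finitely generated or not. For every $n$, all homomorphisms $\G\to\outn$ have finite image.
\end{thmA}

Combining this with the Normal Subgroup Theorem \cite{Ma}, one obtains the following. (Infinite centres are treated in Section \ref{s:alt}.)

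\begin{corA}\label{cor}
An irreducible lattice in a connected semisimple Lie group with finite centre and real rank at least $2$ has only finite images in $\outn$.
\end{corA}

An element of $\outn$ is \emph{fully irreducible} if none of its non-trivial powers fixes the conjugacy class of a proper free factor. Subgroups containing such an element are dealt with in \cite{BW} by the following result of Dahmani, Guirardel and Osin, which rests on work of Bestvina and Feighn \cite{BF}. We use it in the same way and do not reprove it.

\begin{theorem}[{\cite[\S8]{DGO}}]\label{t:DGO}
If $n\ge3$ and $k\in\outn$ is fully irreducible, then some positive power of $k$ has free normal closure in $\outn$.
\end{theorem}

The remaining problem is to find a fully irreducible element. For this Bridson and Wade quote Handel and Mosher \cite{HM}: a subgroup with no such element virtually fixes the conjugacy class of a proper free factor. That theorem was proved by a long analysis of relative train tracks. The shortest proof we know is due to Horbez \cite{Ho}, who also covers infinitely generated subgroups. It requires the compactification of Outer space, Reynolds's structure theory for the $\R$--trees in it \cite{Re}, and the description of the Gromov boundary of the free factor complex \cite{BR}. Later proofs of Corollary \ref{cor} \cite{Hae,GHL} use machinery of the same kind.

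We prove directly the case of the Handel--Mosher theorem that is needed, with no train tracks, $\R$--trees or hyperbolic complexes. Theorem \ref{t:DGO} aside, the proof quotes only basic facts about free groups, laminations and currents, and classical theorems on linear groups and random walks. The main saving comes from homology. Instead of running a ping-pong argument, we make the trace of an element large. This forces the element and its inverse to stretch words, and that is all the dynamics we need.

The argument runs as follows. In Section \ref{s:traces} we show that the subgroups in question have many large traces. The first step there is a short proof of the theorem of Bass and Lubotzky \cite{BL} that is obtained in \cite{BW} by Lie algebra methods. In Section \ref{s:thin} we use folds to describe the laminations that can be approximated by proper free factors. In Section \ref{s:isolated} a random walk gives a sequence $g_i$ that tends to a lamination $\L$ which cannot be so approximated together with any other minimal lamination. In Section \ref{s:irred} we show that if $bg_i$ has large trace and is never fully irreducible, then $b\L$ belongs to a finite set independent of $b$. This is impossible, because the orbit of $\L$ is infinite.

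Several ideas are borrowed. The reduction to subgroups without a periodic free factor is that of \cite{BW}. Using a stationary measure to exclude invariants that take their values among free factors is Horbez's idea \cite{Ho}, modelled on \cite{KM}, and our isolated laminations stand in for the arational trees of \cite{Re}. Lemma \ref{l:thin}(c) is a version of a result of Namazi, Pettet and Reynolds \cite{NPR}. The passage from non-amenability to positive drift follows Guivarc'h \cite{Gu}. Filtrations defined by trace functions, as in Lemma \ref{l:IA}, were studied by Hatakenaka and Satoh \cite{HS}.

\section{Proofs}

Fix a basis $x_1,\dots,x_n$ of $F=F_n$, and let $|c|$ be the cyclically reduced length of an element or conjugacy class $c$. We write $\tr g$ for the trace of $g\in\outn$ on $H_1(F;\Z)$, and $\ion$ for the kernel of this action. A \emph{proper} free factor is one other than $1$ and $F$. It is \emph{periodic}, under an element or a subgroup of $\outn$, if its conjugacy class has finite orbit.

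Until the last step we need only the following property of a group.
\begin{itemize}
\item[(R)] No subgroup of finite index has a non-zero homomorphism to $\R$.
\end{itemize}
A $\Z$--averse group satisfies (R): given such a homomorphism, the preimage of an infinite cyclic subgroup of its image would be normal and would map onto $\Z$. Both properties pass to quotients and to subgroups of finite index.

\subsection{Traces}\label{s:traces}

\begin{lemma}\label{l:IA}
If $1\ne\Delta<\ion$, then $\Z$ is a quotient of $\Delta$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be $2\times2$ matrices whose entries are independent variables, and let $S$ be the ring of integral formal power series in these variables. Define $\rho:F\to\GL(2,S)$ by $\rho(x_j)=I+X_j$. The trace $t_w$ of $\rho(w)$ depends only on the conjugacy class of $w$.

We claim that if $\phi\in\ion$ and $t_{\phi w}=t_w$ for all $w$, then $\phi=1$. The series $t_w$ is the Taylor expansion, at the trivial representation, of the trace of $w$ on the connected manifold ${\rm Hom}(F,\GL(2,\C))$. So $\phi$ preserves traces in all these representations. Assign distinct lines in $\C^2$ to the $2n$ letters $a=x_j^{\pm1}$, let $P_a$ be the projection onto the line of $a$ along the line of $a^{-1}$, and represent $a$ by $zP_a+z^{-1}P_{a^{-1}}$. The $P_a$ have rank one, and $P_aP_b\ne0$ unless $b=a^{-1}$, so their product along a cyclically reduced word has non-zero trace. The trace of $w$ is therefore a Laurent polynomial in $z$ of degree $|w|$, and $\phi$ preserves $|\cdot|$. As the Cayley tree is determined by its translation lengths \cite{CM}, $\phi$ is induced by a signed permutation of the basis. It acts trivially on homology, so $\phi=1$.

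Now choose $w$ so that the series $t_{\phi w}-t_w$, for $\phi\in\Delta$, are not all zero. Let $d$ be the least degree of a term in any of them, and let $\delta(\phi)$ be the degree $d$ part of $t_{\phi w}-t_w$. If $\Phi$ is an automorphism representing $\phi$, the substitution $\Phi_*:X_j\mapsto\rho(\Phi x_j)-I$ takes $t_v$ to $t_{\Phi v}$. It fixes each variable modulo terms of degree at least $2$, because $\phi\in\ion$. The identity
$$t_{\phi\psi w}-t_w=\Phi_*(t_{\psi w}-t_w)+(t_{\phi w}-t_w)$$
then shows that $\delta$ is a non-zero homomorphism from $\Delta$ to a free abelian group of finite rank.
\end{proof}

Given $\G<\outn$, choose $a_1,\dots,a_r\in\G$ whose matrices on homology have the same linear span as those of $\G$, and define
$$\tau:\G\to\Z^r,\qquad \tau(g)=(\tr a_1g,\dots,\tr a_rg).$$
The fibres of $\tau$ are the cosets of the normal subgroup
$$U=\{u\in\G:\tr au=\tr a\text{ for all }a\in\G\}.$$

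\begin{lemma}\label{l:trace}
If $\G<\outn$ is infinite and satisfies {\rm(R)}, then $\G/U$ is not amenable. In particular, traces are unbounded on $\G$.
\end{lemma}

\begin{proof}
All powers of an element of $U$ have trace $n$, so the image of $U$ in $\GL(n,\Z)$ is unipotent, and hence nilpotent by Kolchin's theorem. If $\G/U$ were amenable, the image of $\G$ in $\GL(n,\Z)$ would be amenable too. Such a group is virtually solvable \cite{Ti}, hence virtually polycyclic by Mal'cev's theorem \cite[Chapter 2]{Se}, hence finite by (R). Then $\G\cap\ion$ would have finite index in $\G$, and Lemma \ref{l:IA} would contradict (R).
\end{proof}

\subsection{Thin laminations}\label{s:thin}

In Sections \ref{s:thin}--\ref{s:irred} we work with $n\ge3$. We first recall some standard notions; see \cite{CHL,Ka}.

A \emph{lamination} is a non-empty closed set of pairs of distinct points of $\partial F$, invariant under $F$ and under exchanging the two points. Its elements, called \emph{leaves}, spell bi-infinite reduced words in the Cayley tree. Their finite subwords are the \emph{words} of the lamination. We have $L_i\to L$ if, for each $m$, the words of length $m$ in $L_i$ are eventually those of $L$. The space of laminations is compact, and $\outn$ acts on it by homeomorphisms. Two laminations meet if and only if they have arbitrarily long words in common. Every lamination contains a minimal one, and a minimal lamination lies in every lamination that it meets.

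For a free factor $A$, let $L(A)$ be the lamination whose leaves are read in the core graph of $A$. For primitive $y$, put $L(y)=L(\<y\>)$. A minimal lamination \emph{fills} if it lies in no $L(A)$ with $A$ proper.

A \emph{current} is a finite measure on bi-infinite reduced words that is invariant under shift and inversion. Its support is a lamination (if the current is non-zero), and $|\mu|$ denotes its mass. A conjugacy class $c$ has a counting current $\eta_c$ of mass $|c|$. The group $\outn$ acts continuously and linearly on currents, compatibly with supports and with $c\mapsto\eta_c$. For each $g$ there is a least constant $\|g\|\ge1$ such that $\|g\|^{-1}|\mu|\le|g\mu|\le\|g\|\,|\mu|$ for all $\mu$.

We call a lamination \emph{thin} if each finite set of its words consists of words of a single $L(A)$ with $A$ proper. Equivalently, it is contained in a limit of such laminations. Thinness is preserved by $\outn$, by limits and by passage to sublaminations.

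For a basis $y=(y_1,\dots,y_n)$ of $F$, put
$$W(y)=L(\<y_1,y_2\>)\cup\dots\cup L(\<y_1,y_n\>).$$
Since $n\ge3$, this is a union of $n-1$ thin laminations. For $g\in\outn$ we write $W(g)$ for $gW(x_1,\dots,x_n)$.

\begin{lemma}\label{l:cut}
If $c\neq1$ is conjugate to a product of $t$ elements $y_j^{\pm1}$, then its cyclically reduced word is a concatenation of at most $t$ words of $W(y)$.
\end{lemma}

\begin{proof}
Conjugate the basis so that $y_1$ is cyclically reduced. The base vertex then lies in the core graph of each $\<y_1,y_j\>$, so the reduced word of each $y_j$ is a word of $W(y)$. Cancellation in the product leaves a subword, possibly empty, of each factor.
\end{proof}

By a \emph{marked graph} we mean a finite connected graph without vertices of valence one, with edges labelled by the $x_j^{\pm1}$, such that reading labels is an isomorphism from its fundamental group to $F$.

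\begin{lemma}\label{l:fold}
If $L$ is thin, there are marked graphs with arbitrarily many edges in which every leaf of $L$ can be read.
\end{lemma}

\begin{proof}
Fix $N\ge n$ and $m$. Choose a proper free factor $A$ whose core graph reads all words of $L$ of length $m$. Attach loops spelling a basis of a complementary factor, padded with cancelling letters, to get a marked graph with at least $N$ edges. Fold this graph to the standard rose \cite{St}, one pair of edges at a time. Each fold is a homotopy equivalence. It creates at most one edge ending in a vertex of valence one, and deleting that edge leaves a marked graph. The leaves of $L(A)$ are reduced words, so they can be read at every stage. Each step removes one or two edges, so some stage has $N$ or $N+1$ edges.

There are only finitely many marked graphs of these two sizes. One of them therefore reads the words of $L$ of every length, and hence every leaf.
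\end{proof}

A \emph{cover} of $L$ is a finite set $\mathcal A$ of conjugacy classes of proper free factors such that every non-filling minimal sublamination of $L$ lies in $L(A)$ for some $A\in\mathcal A$.

\begin{lemma}\label{l:thin}
Let $L$ be thin.
\begin{enumerate}
\item[(a)] $L$ has a cover.
\item[(b)] If $L$ contains distinct minimal laminations $\L$ and $\L'$, and $\L$ fills, then $\L'$ does not fill, and $\L\cup L(y)$ is thin for some primitive $y$.
\item[(c)] If every minimal sublamination of $L$ fills, then there is only one, $\L$ say. The currents supported in $L$ are supported in $\L$, and they form a cone spanned by finitely many extreme rays.
\end{enumerate}
\end{lemma}

\begin{proof}
Take graphs $H_i$ as in Lemma \ref{l:fold}, with sizes tending to infinity, and realise each leaf of $L$ as a path in each of them. The vertices of valence at least three divide $H_i$ into at most $3n-3$ \emph{arcs}. After passing to a subsequence, the arcs are assembled in the same pattern for all $i$, and each arc is either \emph{short}, with label independent of $i$, or \emph{long}, with length tending to infinity. The short arcs form a proper subgraph $K$ that does not depend on $i$. The components of a proper subgraph of $H_i$ have trivial or proper free factors as their fundamental groups. So no leaf of a filling minimal lamination is read in a proper subgraph.

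(a) The minimal sublaminations read in $K$ are covered by the components of $K$. Each of the others crosses a long arc of every $H_i$. Two distinct minimal laminations cannot cross the same long arc for large $i$, since their common words have bounded length. So there are at most $3n-3$ others, and we add one factor for each of them that does not fill.

(b) A leaf of $\L$ crosses every arc of $H_i$ infinitely often, for otherwise one of its rays would accumulate on a leaf of $\L$ read in a proper subgraph. Thus the labels of the long arcs are words of $\L$, and for large $i$ the lamination $\L'$ crosses no long arc. Hence $\L'$ is read in $K$ and does not fill.

It follows that $K$ contains an embedded circle. This represents a primitive element $y$, whose conjugacy class is independent of $i$. Choose a maximal tree of arcs in $H_i$ containing all but one of the arcs of the circle. It gives a basis $y_1,\dots,y_n$ with $y_1$ conjugate to $y$.

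Let $e$ be a long arc. A leaf of $\L$ crosses $e$ twice in the same direction, so $e$ lies on a closed path with cyclically reduced label. A shortest such path crosses no arc twice in the same direction, since it could otherwise be split there into two such closed paths. It therefore represents a product of at most $6n-6$ elements $y_j^{\pm1}$. By Lemma \ref{l:cut}, some $L(\<y_1,y_j\>)$ has a word of length at least ${\rm length}(e)/6n$ in common with $\L$. It also contains $L(y)$. Letting $i\to\infty$, we obtain a thin limit containing $\L\cup L(y)$.

(c) Uniqueness follows from (b), and as before the labels of the long arcs are words of $\L$. No leaf of $L$ is read in $K$, so by compactness the words of $L$ read in $K$ have bounded length. Each leaf of $L$ thus consists of labels of long arcs of $H_i$, separated by gaps whose lengths are bounded independently of $i$.

Count each word together with its inverse. After passing to a subsequence, the frequencies of words in the label of each long arc $e$ converge, and define a current $\mu_e$ of mass one supported in $\L$. By the ergodic theorem, each extreme point of the convex set of mass-one currents supported in $L$ records the frequencies along some leaf. Letting $i\to\infty$ in the description of that leaf, we see that the extreme point is a convex combination of the $\mu_e$. So this convex set is the convex hull of the finitely many $\mu_e$.
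\end{proof}

\subsection{Finding an isolated lamination}\label{s:isolated}

Call a minimal lamination \emph{isolated} if it is the only minimal sublamination of every thin lamination that contains it.

\begin{proposition}\label{p:isolated}
Suppose that $\G<\outn$ satisfies {\rm(R)} and has no periodic proper free factor. After renumbering the $x_j$, there are an isolated lamination $\L$ with infinite $\G$--orbit, and elements $g_i\in\G$ in distinct cosets of $U$, such that each word of $\L$ is a word of $L(g_ix_1)$ for all large $i$.
\end{proposition}

\begin{proof}
Let $X$ be the space of currents of mass one with thin support. It is compact, because a word in the support of a limit eventually lies in the supports of the terms. The group $\G$ acts on it by $g\cdot\mu=g\mu/|g\mu|$.

Choose a symmetric probability measure $p$ on $\G$ with full support and with $\sum p(g)\log\|g\|<\infty$. Let $w_N=s_N\cdots s_1$, where the $s_i$ are independent with law $p$. A probability measure $\nu$ on $X$ is \emph{stationary} if $\nu=\sum p(g)\,g_*\nu$. For any $\mu\in X$, every limit of the averaged laws of $w_0\cdot\mu,\dots,w_{N-1}\cdot\mu$ is stationary. So each non-empty closed invariant subset of $X$ carries a stationary measure.

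We shall use the usual maximum principle. Let $\nu$ be stationary, and let $\pi$ be an equivariant map, with Borel fibres, from an invariant subset of $X$ to a $\G$--set. Then \emph{the fibre over a point with infinite orbit is $\nu$--null}. Indeed, on an orbit the function $s\mapsto\nu(\pi^{-1}s)$ is summable and equal to its own $p$--average. It attains a maximum and is therefore constant.

\smallskip
\emph{Step 1. For any stationary measure, almost every $\mu$ is supported on a filling minimal lamination.}

Let $L$ be a thin lamination that has a non-filling minimal sublamination. We attach to it a canonical finite set of free factors. Recall that for free factors $A$ and $B$, the non-trivial intersections of $A$ with conjugates of $B$ fall into finitely many conjugacy classes, each is a free factor of both groups intersected, and their laminations have union $L(A)\cap L(B)$; see \cite[\S2.6]{BFH}. So intersecting the members of two covers of $L$ gives another cover.

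By Lemma \ref{l:thin}(a) there is a least $q\geq1$ such that $L$ has a cover by factors of rank at most $q$. Every such cover has members of rank $q$. When two of them are intersected, the members of rank $q$ in the result are those common to both. Hence the set $\mathcal C(L)$ of factors of rank $q$ that belong to all such covers is finite and non-empty.

The map $\mu\mapsto\mathcal C(\supp\mu)$ is equivariant and takes countably many values. Its domain and fibres are Borel. Indeed, $\mathcal A$ covers $L$ if and only if, for every proper factor $B$ and every $m$, all sufficiently long common words of $L$ and $L(B)$ contain a word of length $m$ from $\bigcup_{A\in\mathcal A}L(A)$. As $\G$ has no periodic proper free factor, every value of the map has infinite orbit, so its domain is null. Now apply Lemma \ref{l:thin}(c).

\smallskip
\emph{Step 2. There is a stationary measure $\nu$ for which $\supp\mu$ almost surely has infinite orbit, and such that every point of $\supp\nu$ is a limit of points $g_i\cdot\eta_{x_1}$ with the $g_i$ in distinct cosets of $U$.}

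The group $\G$ is infinite, so $\G/U$ is non-amenable by Lemma \ref{l:trace}. By Kesten's theorem \cite{Ke} there is $\theta<1$ such that $w_N$ lies in any given coset of $U$ with probability at most $\theta^N$. If $|gx_j|\le t$ for all $j$, then the matrix of $g$ on homology has entries of size at most $t$, so $g$ lies in one of at most $(2t+1)^{n^2}$ cosets. For small $\varepsilon>0$, therefore, $\max_j|w_Nx_j|\ge e^{\varepsilon N}$ with probability tending to $1$. After renumbering, $\E\log|w_Nx_1|\ge\varepsilon N/2n$ for infinitely many $N$.

The function $\beta(\mu)=\sum p(g)\log|g\mu|$ is continuous on $X$, and
\begin{equation}\label{e:drift}
\frac1N\,\E\log|w_N\mu|=\frac1N\sum_{m=0}^{N-1}\E\,\beta(w_m\cdot\mu).
\end{equation}
Take $\mu=\eta_{x_1}$ and pass to a limit of the averaged laws along the above values of $N$. This gives a stationary measure $\nu_0$ with $\int\beta\,d\nu_0>0$. The walk lies in any finite union of cosets of $U$ with probability tending to $0$, so every point of $\supp\nu_0$ is a limit of the required kind.

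Let $Z$ be the invariant Borel set of those $\mu\in X$ for which $\log|g\mu|$ is bounded as $g$ ranges over $\G$. The left side of \eqref{e:drift} is uniformly bounded and tends to $0$ on $Z$. By stationarity its $\nu_0$--integral is $\int\beta\,d\nu_0$ for every $N$. Hence $\nu_0(Z)<1$. Let $\nu$ be the normalised restriction of $\nu_0$ to $X\smallsetminus Z$. It is again stationary.

Suppose that $\mu\in X$ is supported on a filling minimal lamination with finite orbit. By Lemma \ref{l:thin}(c), a subgroup of finite index in $\G$ preserves each extreme ray of the cone of currents on that lamination. By (R), it scales each ray trivially, so it fixes $\mu$, and $\mu\in Z$. Together with Step 1, this completes Step 2. By the maximum principle, moreover,
\begin{equation}\label{e:atom}
\nu\{\mu:\supp\mu=\L'\}=0\quad\text{for every lamination }\L'.
\end{equation}

\smallskip
\emph{Step 3. For $\nu$--almost every $\mu$, the lamination $\supp\mu$ is isolated.}

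For $\eta\in X$ put
$$f(\eta)=\nu\{\mu:\supp\mu\cup\supp\eta\text{ is thin}\}.$$
The condition in braces defines a closed invariant subset of $X\times X$. So $f$ is upper semicontinuous and equal to its own $p$--average, and the set where $f$ is maximal is non-empty, closed and invariant. That set carries a stationary measure, so by Step 1 it contains some $\eta$ supported on a filling minimal lamination $\L'$. By Step 1 and Lemma \ref{l:thin}(b), $f(\eta)$ is the measure of $\{\mu:\supp\mu=\L'\}$, which is zero by \eqref{e:atom}. Hence $f$ vanishes identically.

There are only countably many primitive elements $y$. So, for almost every $\mu$, none of the laminations $\supp\mu\cup L(y)$ is thin, and Lemma \ref{l:thin}(b) shows that $\supp\mu$ is isolated.

\smallskip
To finish, choose a $\nu$--typical $\mu\in\supp\nu$, put $\L=\supp\mu$, and write $\mu=\lim g_i\cdot\eta_{x_1}$ as in Step 2.
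\end{proof}

\subsection{Producing a fully irreducible element}\label{s:irred}

Let $\lambda(k)$ denote the spectral radius of $k\in\outn$ on homology. The next lemma is the link between traces and laminations.

\begin{lemma}\label{l:periodic}
Let $k=gb$, where $g,b\in\outn$, and let $A$ be a $k$--periodic proper free factor. There is a proper free factor $B$ such that $L(B)$ meets $L(A)$ and has a word of length at least $(\lambda(k)-2)/\|b\|$ in common with $W(g)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=\lambda(k)>2$. For each of the finitely many factors in the $\<k\>$--orbit of $A$, choose a basis of $F$ whose first element lies in that factor. Choose $D$ so that every $x_l$ has length at most $D$ in each of these bases, and put
$$u_m=D+\max_l|k^mx_l|.$$
Abelianising gives $u_m\ge\lambda^m$. So $u_m>(\lambda-1)u_{m-1}$ for some $m\geq1$. Choose $l$ so that $c=k^mx_l$ has length $u_m-D$, which exceeds $(\lambda-2)u_{m-1}$.

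We apply Lemma \ref{l:cut} to the cyclic word $c$ in two ways. Since $c=g(bk^{m-1}x_l)$, it can be cut into at most $\|b\|(u_{m-1}-D)$ words of $W(g)$. If $y$ is the basis chosen for $k^{-m}A$, it can also be cut into at most $D$ words of $k^mW(y)$. Making both sets of cuts gives at most $\|b\|u_{m-1}$ pieces, one of which has length greater than $(\lambda-2)/\|b\|$. That piece is a word of $W(g)$ and of $L(B)$, where $B=k^m\<y_1,y_j\>$ for some $j$. Both $L(A)$ and $L(B)$ contain $L(k^my_1)$.
\end{proof}

\begin{proposition}\label{p:irred}
If $\G<\outn$ satisfies {\rm(R)} and has no periodic proper free factor, then it contains a fully irreducible element.
\end{proposition}

\begin{proof}
Suppose not, and take $\L$ and $g_i$ from Proposition \ref{p:isolated}. Pass to a subsequence so that all the sequences $L(g_i^{\pm1}\<x_1,x_j\>)$ converge. Then
$$W(g_i)\to W^+,\qquad W(g_i^{-1})\to W^-,$$
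where each of $W^+$ and $W^-$ is a union of $n-1$ thin laminations. Each of those making up $W^+$ contains $\L$, so $\L$ is the only minimal sublamination of $W^+$. The set $\mathcal F$ of isolated laminations contained in $W^-$ has at most $n-1$ elements.

Fix $h\in\G$. The elements $hg_i$ lie in distinct cosets of $U$, so the vectors $\tau(hg_i)\in\Z^r$ are distinct. There is therefore an $s$ such that $|\tr bg_i|\to\infty$ along a subsequence, where $b=a_sh$. We shall show that $b\L\in\mathcal F$.

Put $k_i=bg_i$. Along the subsequence $\lambda(k_i)\to\infty$, and since the determinants are $\pm1$, also $\lambda(k_i^{-1})\to\infty$. By assumption $k_i$ has a periodic proper free factor $A_i$. Apply Lemma \ref{l:periodic} to $A_i$ and the two factorisations
$$k_i=(bg_i)\cdot1,\qquad k_i^{-1}=g_i^{-1}\cdot b^{-1}$$
to obtain proper free factors $B_i^+$ and $B_i^-$. Along a further subsequence, $L(A_i)$ and $L(B_i^\pm)$ converge to thin laminations $M$ and $M^\pm$. By the lemma, consecutive terms of the list
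$$bW^+,\quad M^+,\quad M,\quad M^-,\quad W^-$$
have arbitrarily long words in common, and so they meet.

The only minimal sublamination of $bW^+$ is $b\L$. Hence $M^+$ contains $b\L$. As $b\L$ is isolated, it is the only minimal sublamination of $M^+$. The same reasoning applies in turn to $M$ and to $M^-$. Finally $W^-$ meets $M^-$, so it contains $b\L$, as required.

Thus $h\L$ lies in the finite set $\bigcup_s a_s^{-1}\mathcal F$ for every $h\in\G$. But the orbit of $\L$ is infinite.
\end{proof}

\begin{corollary}\label{c:irred}
Suppose that a group $\G$ satisfies {\rm(R)} and has an infinite image in the outer automorphism group of some free group of finite rank. Then, for some $m\ge3$, a subgroup of finite index in $\G$ maps onto a subgroup of $\out(F_m)$ that contains a fully irreducible element.
\end{corollary}

\begin{proof}
Choose $m$ least such that a finite-index subgroup of $\G$ has an infinite image $H<\out(F_m)$. Then $H$ satisfies (R). Since $\out(F_1)$ is finite and $\out(F_2)\cong\GL(2,\Z)$ is virtually free, $m\ge3$.

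Suppose that a finite-index subgroup $H_0<H$ fixes the conjugacy class of a proper free factor $A$. It then maps to $\out(A)$ and to $\out(F_m/\<\!\<A\>\!\>)$, and both images are finite by the choice of $m$. The trace of an element of $H_0$ is the sum of the traces of its two images. So traces are bounded on $H_0$, contrary to Lemma \ref{l:trace}. Hence Proposition \ref{p:irred} applies to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that a $\Z$--averse group has an infinite image in $\outn$. Corollary \ref{c:irred} gives a $\Z$--averse subgroup $H<\out(F_m)$ containing a fully irreducible element $k$, which necessarily has infinite order. By Theorem \ref{t:DGO}, a positive power of $k$ has free normal closure in $\out(F_m)$. The intersection of this normal closure with $H$ is a non-trivial free normal subgroup of $H$. It maps onto $\Z$, which is a contradiction.
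\end{proof}

\section{Alternative Hypotheses}\label{s:alt}

Corollary \ref{c:irred} uses nothing beyond (R), so the last step can be varied, as it is in \cite[\S3]{BW}. For finitely generated groups the following statement is Theorem 3.1 of that paper.

\begin{theorem}\label{t:alt}
Suppose that $\G$ satisfies {\rm(R)}, and that no quotient of a finite-index subgroup of $\G$ has a non-abelian free normal subgroup. Then $\G$ has only finite images in $\outn$.
\end{theorem}

\begin{proof}
Otherwise, take $H$ and $k$ as in the proof of Theorem \ref{thm}. The free normal subgroup of $H$ found there must now be cyclic. A subgroup of index at most two in $H$ therefore centralises a positive power of $k$. Centralisers of fully irreducible elements are virtually cyclic \cite{BFH97}, so $H$ is infinite and virtually cyclic, contrary to (R).
\end{proof}

\begin{remark}
As observed in \cite{BW}, this removes the restriction on the centre in Corollary \ref{cor}. Let $\G$ be the lattice, and let $C$ be its intersection with the centre of the Lie group. Finite-index subgroups of $\G$ have finite abelianisation \cite[p.~333]{Ma}, so (R) holds. In any quotient of such a subgroup, a non-abelian free normal subgroup meets the centre trivially. It would therefore embed as a normal subgroup in a quotient of a finite-index subgroup of $\G/C$. This is impossible, since $\G/C$ is $\Z$--averse.
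\end{remark}

\end{document}
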